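\documentclass[leqno]{article}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Osh}{\mathcal{O}^{\mathrm{sh}}_{\ZZ}}
\newcommand{\Ob}[1]{\mathcal{O}^{\mathfrak{b},#1}_{\ZZ}}
\newcommand{\row}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Id}{Id}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary construction of the quantum Grothendieck ring\\ for shifted quantum affine algebras}
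\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Paganelli's theorem that the Grothendieck ring of the category $\Osh$ for simply-laced shifted quantum affine algebras has a quantization containing Bittmann's ring $K_t(\Ob{+})$. The exchange matrix involved is triangular away from a set of $2n$ vertices, where $n$ is the rank. A quantization can therefore be prescribed freely on these vertices and is determined by its values there. The first fact produces the quantum cluster algebra, and the second produces the embedding. As a by-product, we find that the quantization is not unique.
\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a complex simple Lie algebra $\g$ of type $A$, $D$ or $E$ and of rank $n$. Finkelberg and Tsymbaliuk \cite{FT} attached a shifted quantum affine algebra to each coweight of $\g$. Hernandez \cite{H} gathered representations of all these algebras into one category, whose Grothendieck group is a ring under fusion. For the integral subcategory $\Osh$, Geiss, Hernandez and Leclerc \cite{GHL} identified this ring with a completion of a cluster algebra $\A_{w_0}$ of infinite rank. It is defined by a quiver $\Gamma_c$, with exchange matrix $B_c$.

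The quiver $\Gamma_c$ is a finite modification of a periodic quiver $\Gamma_e$. The cluster algebra $\A_e$ of the latter describes the categories $\Ob{\pm}$ of modules over the quantum affine Borel algebra \cite{HL}. Bittmann \cite{B} found a quantization matrix $\Lambda_e$ for $\Gamma_e$, and defined $K_t(\Ob{+})$ by completing the resulting quantum cluster algebra $\A_{t,e}$. Paganelli \cite{P} then quantized $\A_{w_0}$ compatibly with Bittmann's construction. We reprove her result \cite[Proposition 4.6, Theorems 4.15 and 4.20]{P} in the following form. Here $G^{(\infty)}$ is the matrix of stabilized $g$-vectors of \cite{GHL}.

\begin{main}
\begin{enumerate}
\item Exactly one skew-symmetric integer matrix $\Lambda$ satisfies $B_c^T\Lambda=-2\Id$ and agrees with $\Lambda_e$ on the $2n$ vertices $(i,r)$ with $0\le r\le 3$. Let $\A_{t,w_0}$ be the quantum cluster algebra of $(\Lambda,B_c)$.
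\item There is an embedding $\iota:\A_{t,e}\hookrightarrow\A_{t,w_0}$ taking quantum cluster variables to quantum cluster variables.
\item The matrix $\Lambda$ is Paganelli's matrix $\Lambda_c=(G^{(\infty)})^T\Lambda_eG^{(\infty)}$, and $G^{(\infty)}$ induces an isomorphism between the two quantum tori and between their completions.
\item There are injective ring morphisms $\mathcal I_t^{\pm}:K_t(\Ob{\pm})\to K_t(\Osh):=\A_{t,w_0}\hat\otimes\E$, and $\mathcal I_t^+$ extends $\iota$.
\end{enumerate}
\end{main}

The proof in \cite{P} starts from the formula in (3). It derives compatibility from the identity $B_e=G^{(\infty)}B_c(G^{(\infty)})^T$, which comes from tropical duality, an extension of that duality to infinite quivers, and the stabilization of $g$-vectors along an infinite sequence of mutations. The embedding is then obtained by reference to the classical case, which is treated with $Q$-variables.

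We replace this by one observation: the columns of the exchange matrix, together with $2n$ coordinate vectors, form a basis of the lattice of exponents (Lemma \ref{basis}). Compatibility dictates how $\Lambda$ pairs with the columns, so it only remains to choose $\Lambda$ on the $2n$ coordinate vectors. This proves (1). Mutations that avoid these $2n$ vertices preserve the choice, so the same lemma forces the mutated matrices to agree with $\Lambda_e$ on larger and larger sets. This proves (2). Parts (3) and (4) both follow from one computation of leading terms. In it $G^{(\infty)}$ appears only as an explicit block matrix of Weyl group elements. We use no property of $g$-vectors, no braid group action and no representation theory.

Several ingredients are due to others. In finite rank, the existence of compatible forms for an exchange matrix of full rank goes back to \cite{GSV}, and Gellert and Lampe \cite{GL} describe all quantizations by completing the columns to a basis. The closest earlier argument is that of Qin \cite[Lemma 4.7, Proposition 7.4]{Q}, who quantizes $\A_{w_0}$ by extending the Berenstein--Zelevinsky matrix of a double Bruhat cell uniquely along a chain of finite seeds. Whether his algebra contains Bittmann's is raised as a question in \cite{P}. Our Proposition \ref{extension} is a one-step form of such an extension. What we add is to start from $\Lambda_e$ and to deduce the embedding from uniqueness. The sequence of green mutations is from \cite{GHL}, and we use it to transport cluster variables as in the classical argument of \cite{P}. Related later work treats braid invariance of $\Lambda_e$ \cite{P2} and limits of classical cluster expansions \cite{GHL2}; neither is needed here.

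Section \ref{background} collects the definitions and the results we quote. We prove (1) and (2) in Section \ref{cluster}, and (3) and (4) in Section \ref{groth}. Section \ref{unique} applies the method to the uniqueness problem posed in \cite{P}.

\section{Background: quivers and quantum seeds}\label{background}

Let $I$ be the vertex set of the Dynkin diagram, and write $i\sim j$ for adjacent vertices. As usual, $\omega_i$, $\alpha_i$ and $s_i$ are the fundamental weights, simple roots and simple reflections, $P$ is the weight lattice, and $\le$ is the dominance order on $P_\QQ=P\otimes\QQ$.

A \emph{height function} is a map $\xi:I\to\ZZ$ with $|\xi_i-\xi_j|=1$ whenever $i\sim j$. A Coxeter element $c$ determines a Dynkin quiver, and hence a height function $\xi$ with maximum $0$. It is denoted $-l_c$ in \cite{GHL,P}. We fix $c$ and put
\[V=\{(i,r)\in I\times\ZZ\mid r\equiv\xi_i \bmod 2\},\qquad (i,r)^{\pm}=(i,r\pm2).\]
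The vertices with a given first index form a \emph{column}. Let $L$ be the free abelian group with basis $(e_v)_{v\in V}$. For $U\subset V$, let $L(U)$ be the span of the $e_v$ with $v\in U$.

The exchange matrix $B=(b_{uv})$ of a quiver on $V$ has entries $b_{uv}=\#\{u\to v\}-\#\{v\to u\}$. Each vertex of our quivers has finitely many neighbours, so the \emph{exchange vector} $b_v=\sum_u b_{uv}e_u$ lies in $L$.

\subsection{The quivers $\Gamma_e$ and $\Gamma_c$}\label{quivers}

The quiver $\Gamma_e$ has vertex set $V$, arrows $v\to v^+$, and arrows $(i,r)\to(j,r-1)$ for $j\sim i$. We call $r$ the \emph{height} of $(i,r)$. The Auslander--Reiten quiver of the Dynkin quiver occupies a set of the form
\[X=\{(i,r)\in V\mid \xi'_i<r\le\xi_i\},\]
where $\xi'$ is a second height function, congruent to $\xi$ modulo $2$. The first indices of the elements of $X$, listed by decreasing height, form a reduced word for $w_0$. These facts are classical; see \cite{Bed} and \cite[\S3.4]{GHL}.

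To obtain $\Gamma_c$, do the following at each $u=(i,r)\in X$:
\begin{itemize}
\item insert a \emph{green} vertex $u^*$ in column $i$, at height $r-\frac12$;
\item replace the arrow $u^-\to u$ by $u\to u^*\leftarrow u^-$;
\item replace each arrow $u\to(j,r-1)$ by $u^*\to(j,r-1)$.
\end{itemize}
Then relabel each column by $V$, in order, keeping the labels of the vertices of height at least $0$. Relabelling does not change heights. Afterwards $v^+$ and $v^-$ are again the vertices just above and just below $v$.

No two green vertices are adjacent. Mutating at all of them yields the same quiver with its labels translated by $(i,r)\mapsto(i,r-2)$ \cite[\S3]{GHL}. Let $\Gamma^{(m)}$ be the result of $m$ such rounds, so that $\Gamma^{(0)}=\Gamma_c$. Write $b_v^{(m)}$ and $b_v^e$ for the exchange vectors of $\Gamma^{(m)}$ and $\Gamma_e$, and put
\[S=\{(i,r)\in V\mid 0\le r\le3\},\qquad U_m=\{(i,r)\in V\mid r\ge-2m\}.\]

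\begin{lemma}\label{shape}
\begin{enumerate}
\item[(a)] In $\Gamma_e$ and in $\Gamma_c$, each vertex $v$ is joined to $v^+$ by one arrow and to $v^-$ by one arrow. The heights of its other neighbours lie strictly between those of $v^-$ and $v^+$.
\item[(b)] No vertex of $U_m$ is green in $\Gamma^{(m)}$, and $b_v^{(m)}=b_v^e\in L(U_m)$ whenever $v^-\in U_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vertical arrows are as stated. Any other arrow runs from height $r$ or $r-\frac12$ to height $r-1$, for some integer $r$. The vertex below its source has height $r-2$, and the vertex above its target has height at least $r+\frac12$.

(b) The quiver $\Gamma^{(m)}$ arises from $\Gamma_e$ by insertions just below vertices of height at most $-2m$. These change no label in $U_m$, and no arrow at a vertex of height greater than $-2m$.
\end{proof}

\subsection{Quantum seeds}

By a \emph{form} we mean a skew-symmetric bilinear map to $\ZZ$, which we identify with its matrix. A form $\Lambda$ on $L$ is \emph{compatible} with $B$ if $B^T\Lambda=-2\Id$, that is, if
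\begin{equation}\label{compatible}
\Lambda(b_v,a)=-2a_v\qquad\text{for all }v\in V\text{ and }a=\textstyle\sum_u a_ue_u\in L.
\end{equation}
The quantum torus of $\Lambda$ has a $\ZZ[t^{\pm1/2}]$-basis of monomials $M(a)$, $a\in L$, with
\[M(a)M(a')=t^{\Lambda(a,a')/2}M(a+a').\]
A compatible triple $(M,\Lambda,B)$ is a \emph{quantum seed}, with cluster variables $M(e_v)$. Mutation at $v$ mutates $B$, keeps the other variables, and replaces $M(e_v)$ by
\begin{equation}\label{exchange}
M\big(-e_v+[-b_v]_+\big)+M\big(-e_v+[b_v]_+\big),
\end{equation}
where $[\,\cdot\,]_+$ is the coordinatewise positive part. The quantum cluster algebra is generated by all variables obtained by finitely many mutations.

We use two basic results of Berenstein and Zelevinsky \cite[\S\S3--5]{BZ}. First, mutation produces a quantum seed in the same skew field of fractions, whose form again satisfies \eqref{compatible}. Second, the quantum cluster algebra lies in the initial quantum torus. Both apply in infinite rank, because a finite sequence of mutations involves finitely many vertices (see also \cite{GG}).

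Bittmann's form $\Lambda_e$ is compatible with the exchange matrix $B_e$ of $\Gamma_e$ \cite[Proposition 6.2.4]{B}. We need no other property of it. Let $\Sigma_e$ be the corresponding seed, $z^a$ its monomials, $T_{t,e}$ its quantum torus, and $\A_{t,e}$ its quantum cluster algebra.

\section{The quantum cluster algebra $\A_{t,w_0}$}\label{cluster}

\subsection{Compatible pair}

\begin{lemma}\label{basis}
For $\Gamma_e$ and for $\Gamma_c$, the vectors $e_s$ $(s\in S)$ and $b_v$ $(v\in V)$ form a basis of $L$. Moreover, $L(U_m)$ is spanned by the $e_s$ and the $b_v^e$ with $v^-\in U_m$.
\end{lemma}

\begin{proof}
For $u\notin S$, let $\hat u\in\{u^+,u^-\}$ be the next vertex in the direction of $S$. Each column meets $S$ in two consecutive vertices, so $u\mapsto\hat u$ is a bijection $V\setminus S\to V$. By Lemma \ref{shape}(a),
\[b_{\hat u}=\pm e_u+\big(\text{terms $e_{u'}$ with $u'$ in $S$ or strictly between $u$ and $S$ in height}\big).\]
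Only finitely many vertices lie between $u$ and $S$. Replacing every $e_u$ by $b_{\hat u}$ is therefore a triangular change of basis with diagonal entries $\pm1$. For $\Gamma_e$ it restricts to $L(U_m)$, and $u\in U_m\setminus S$ implies $\hat u^-\in U_m$.
\end{proof}

\begin{proposition}\label{extension}
Let $B$ be $B_e$ or $B_c$. Every form on $L(S)$ extends uniquely to a form on $L$ compatible with $B$.
\end{proposition}

\begin{proof}
On the basis of Lemma \ref{basis}, condition \eqref{compatible} says
\[\Lambda(b_v,e_s)=-2\delta_{vs},\qquad \Lambda(b_v,b_u)=-2b_{vu}\qquad(u,v\in V,\ s\in S).\]
These equations prescribe exactly the values that are not already given on $L(S)$. They define a skew-symmetric form because $B$ is skew-symmetric.
\end{proof}

\begin{definition}\label{defLambda}
Let $\Lambda$ be the form compatible with $B_c$ that agrees with $\Lambda_e$ on $L(S)$. Let $x^a$ be the monomials of its quantum torus $T_{t,c}$, and let $\A_{t,w_0}$ be the quantum cluster algebra of $(\Lambda,B_c)$.
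\end{definition}

This proves part (1) of the Main Theorem.

\subsection{The embedding}

Let $\Sigma^{(m)}$ be the seed of $\A_{t,w_0}$ reached after $m$ rounds of green mutations. Denote its form by $\Lambda^{(m)}$ and its monomials by $M_m(a)$. By Lemma \ref{shape}(b), the later rounds do not mutate any vertex of $U_m$. Hence
\begin{equation}\label{stable}
M_{m'}(a)=M_m(a)\qquad\text{for }a\in L(U_m)\text{ and }m'\ge m.
\end{equation}

\begin{proposition}\label{agree}
The forms $\Lambda^{(m)}$ and $\Lambda_e$ agree on $L(U_m)$.
\end{proposition}

\begin{proof}
Since $S\subset U_0$, they agree on $L(S)$ by \eqref{stable} and Definition \ref{defLambda}. If $v^-\in U_m$, then $b_v^e=b_v^{(m)}$, so both forms pair $b_v^e$ with any $a\in L$ to give $-2a_v$. These vectors and $L(S)$ span $L(U_m)$, by Lemma \ref{basis}.
\end{proof}

\begin{theorem}\label{embedding}
The rule $\iota(z^a)=M_m(a)$ for $m\gg0$ defines an embedding of skew fields of fractions. It takes the cluster variables of $\A_{t,e}$ to cluster variables of $\A_{t,w_0}$, and so restricts to an embedding $\A_{t,e}\hookrightarrow\A_{t,w_0}$.
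\end{theorem}

\begin{proof}
The rule is well defined on $T_{t,e}$ by \eqref{stable} and multiplicative by Proposition \ref{agree}. It is injective because the monomials of a seed are linearly independent. It therefore extends to fractions.

Consider a sequence of mutations at vertices of a finite set $K$, and choose $m$ such that $v^-\in U_m$ for all $v\in K$. The seeds $\Sigma_e$ and $\Sigma^{(m)}$ match in the following sense:
\begin{itemize}
\item their exchange vectors at the vertices of $K$ are equal and lie in $L(U_m)$;
\item $\iota$ identifies their monomials with exponents in $L(U_m)$.
\end{itemize}
Mutate both seeds at $k\in K$. The first property persists because the new $b_v$ is computed from $b_v$ and $b_k$ alone. The second persists by \eqref{exchange}. By induction, $\iota$ identifies the variables produced by the whole sequence.
\end{proof}

This proves part (2). At $t^{1/2}=1$, formula \eqref{exchange} is the classical exchange relation. Thus $\A_{t,w_0}$ specializes onto $\A_{w_0}$, and $\iota$ lifts the classical embedding of $\A_e$ in $\A_{w_0}$.

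\begin{example}\label{A1}
In type $A_1$ we have $V=2\ZZ$ and $S=\{0,2\}$. The quiver $\Gamma_c$ is
\[\cdots\to(-4)\to(-2)\leftarrow0\to2\to\cdots,\]
with green vertex $-2$. We start from $\Lambda(e_0,e_2)=\Lambda_e(e_0,e_2)=-1$. Since $b_0=-e_{-2}-e_2$, condition \eqref{compatible} gives $\Lambda(e_{-2},e_0)=1$ and $\Lambda(e_{-2},e_2)=0$, and one continues outwards in the same way. The embedding fixes the exponents in $L(U_0)$, while
\[\iota(z^{e_{-2}})=x^{-e_{-2}}+x^{-e_{-2}+e_0+e_{-4}}.\]
\hfill$\diamondsuit$
\end{example}

\section{The quantum Grothendieck ring for $\Osh$}\label{groth}

We now identify $\Lambda$ with the matrix of \cite{P} and pass to completions.

\subsection{The matrix $G^{(\infty)}$}

For $k\in\ZZ$, \emph{row} $k$ is the set of labels $(i,2k-\xi_i)$, $i\in I$. For a weight $\lambda=\sum_i\lambda_i\omega_i\in P$, put
\[\row{\lambda}{k}=\sum_i\lambda_ie_{(i,2k-\xi_i)}\in L.\]
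Let $\tau_k$ be the product of the $s_i$ with $(i,k+1)\in X$. Its factors commute, by parity. Put $w_k=\tau_{-1}\tau_{-2}\cdots\tau_k$ for $k<0$ and $w_k=1$ for $k\ge0$. These expressions are reduced (Section \ref{quivers}), and $w_{k+1}=w_k\tau_k$ for all $k$. Define automorphisms $G_m$ of $L$ by
\[G_m\row{\lambda}{k}=\row{w_{k+m}\lambda}{k}\qquad(m\ge0).\]
For fixed $a$ we have $G_ma=a$ when $m\gg0$.

By \cite[Theorem 4.11]{GHL}, $G^{(\infty)}$ is block diagonal, and its block on row $k$ is the matrix of $w_k$ in the basis of fundamental weights. In other words, $G^{(\infty)}=G_0$. We quote this result only to recognize the matrix named in the Main Theorem.

A vertex $(i,r)$ of $\Gamma_e$ with $\xi'_i\le r\le\xi_i$ has $(\xi_i-r)/2$ green vertices inserted above it in its column. Its label in $\Gamma_c$ is thus $(i,2r-\xi_i)$, which is in row $r$. So for $(i,r)\in X$, the green vertex $(i,r)^*$ is in row $r-1$. The targets $(j,r-1)$ of its arrows are in that row too, since $\xi'_j\le r-1\le\xi_j$.

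After translation, the vertex $v$ with $e_v=\row{\omega_i}{k}$ is therefore green in $\Gamma^{(m)}$ exactly when $s_i$ is a factor of $\tau_{k+m}$. In that case, using $\sum_{j\sim i}\omega_j=\omega_i+s_i\omega_i$, we get
\begin{equation}\label{green}
b_v^{(m)}=\row{\omega_i}{k+1}+\row{\omega_i}{k-1}-\row{\omega_i+s_i\omega_i}{k},
\qquad -e_v+[-b_v^{(m)}]_+=\row{s_i\omega_i}{k}.
\end{equation}

\subsection{Quantum tori}

The completions in \cite{HL,B,P} are taken with respect to weights. Define a linear map $\wt:L\to P_\QQ$ by $\wt(e_{(i,r)})=-\frac r2\omega_i$, so that
\begin{equation}\label{shift}
\wt\big(\row{\lambda}{k-1}-\row{\lambda}{k}\big)=\lambda.
\end{equation}
Put $Y(a)=x^{G_0^{-1}a}$, and give both $z^a$ and $Y(a)$ the weight $\wt(a)$. Adjoin to each torus central elements $[\mu]$ of weight $\mu\in P_\QQ$, with $[\mu][\nu]=[\mu+\nu]$.

A family of elements is \emph{summable} if the weights of their terms lie in finitely many cones $\{\mu\mid\mu\le\mu_0\}$ and each weight occurs in only finitely many members. The completed tori $\T_{t,e}$ and $\T_{t,c}$ consist of the sums of summable families of terms. The sums involving only integer multiples of the $[\mu]$ form the ring $\E$.

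For a subalgebra $A$ of either torus, the closure $A\hat\otimes\E$ consists of the sums of summable families of elements $[\mu]f$ with $f\in A$. By definition,
\[K_t(\Ob{+})=\A_{t,e}\hat\otimes\E\subset\T_{t,e},\qquad K_t(\Osh)=\A_{t,w_0}\hat\otimes\E\subset\T_{t,c}.\]

For $f\in\T_{t,c}$, write $f\approx Y(a)$ if every term of $f-Y(a)$ has weight $<\wt(a)$. Such an $f$ is invertible, by the geometric series, and leading terms multiply. Cluster variables lie in $T_{t,c}$. Once they are known to be invertible in $\T_{t,c}$, we may regard Laurent monomials in them as elements of $\T_{t,c}$. Identities between Laurent polynomials in one cluster and elements of $T_{t,c}$ then remain valid, as one sees by clearing denominators.

\begin{lemma}\label{leading}
For all $m\ge0$ and $a\in L$, we have $M_m(a)\approx Y(G_ma)$.
\end{lemma}

\begin{proof}
For a given $m$ it suffices to treat $a=e_v$. Indeed, the leading terms of the variables then obey the same $t$-commutation relations as the variables, so their monomials are normalized by the same powers of $t$.

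The case $m=0$ is the definition of $Y$. Assume the lemma for $m$. Let $e_v=\row{\omega_i}{k}$ and $w=w_{k+m}$. If $v$ is not green in $\Gamma^{(m)}$, then $M_{m+1}(e_v)=M_m(e_v)$ and $G_{m+1}e_v=G_me_v$, as required.

If $v$ is green, then $w_{k+m+1}\omega_i=ws_i\omega_i$. By parity $s_i$ is not a factor of $\tau_{k+m-1}$, so $w_{k+m-1}\omega_i=w\omega_i$. Put $p=\row{s_i\omega_i}{k}$ and $b=b_v^{(m)}$. Then \eqref{exchange} and \eqref{green} give
\begin{gather*}
M_{m+1}(e_v)=M_m(p)+M_m(p+b),\qquad G_mp=G_{m+1}e_v,\\
G_mb=\big(\row{w\omega_i}{k-1}-\row{w\omega_i}{k}\big)-\big(\row{ws_i\omega_i}{k}-\row{ws_i\omega_i}{k+1}\big).
\end{gather*}
By \eqref{shift}, $\wt(G_mb)=w\omega_i-ws_i\omega_i=w\alpha_i$. This is a negative root, because $w$ has a reduced expression ending in $s_i$. Hence $M_m(p+b)$ contributes only lower terms, and $M_{m+1}(e_v)\approx Y(G_{m+1}e_v)$.
\end{proof}

\begin{proof}[Proof of parts (3) and (4) of the Main Theorem]
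Taking $m$ large in Lemma \ref{leading}, we obtain
\begin{equation}\label{limit}
\iota(z^a)\approx Y(a)\qquad(a\in L).
\end{equation}
Apply $\iota$ to $z^az^{a'}=t^{\Lambda_e(a,a')/2}z^{a+a'}$ and compare leading terms. This gives
\[Y(a)Y(a')=t^{\Lambda_e(a,a')/2}Y(a+a'),\]
which says that $\Lambda=G_0^T\Lambda_eG_0$. It also says that $x^a\mapsto z^{G_0a}$ is an isomorphism $T_{t,c}\to T_{t,e}$. This map preserves weights, so it extends to an isomorphism $\T_{t,c}\simeq\T_{t,e}$. This proves (3).

In a finite union of cones, only finitely many weights lie above a given one. Hence, by \eqref{limit}, the rule $[\mu]z^a\mapsto[\mu]\iota(z^a)$ defines a ring morphism $\hat\iota:\T_{t,e}\to\T_{t,c}$ that respects summable families.

Let $f\in\T_{t,e}$ be nonzero, and let $\mu$ be maximal among its weights. By \eqref{limit}, the weight $\mu$ part of $\hat\iota(f)$ is obtained from that of $f$ by replacing each $z^a$ with $Y(a)$. It is therefore nonzero, and $\hat\iota$ is injective.

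By Theorem \ref{embedding}, $\hat\iota$ maps $\A_{t,e}$ into $\A_{t,w_0}$. So it restricts to an injective ring morphism
\[\mathcal I_t^+:K_t(\Ob{+})\longrightarrow K_t(\Osh).\]
Finally, Bittmann's rings $K_t(\Ob{-})$ and $K_t(\Ob{+})$ are isomorphic (\cite[\S\S4.1.2, 4.2.2]{Bth}, recalled in \cite[\S3.3]{P}). Composing this isomorphism with $\mathcal I_t^+$ gives $\mathcal I_t^-$.
\end{proof}

\begin{remark}
The embedding $\mathcal I_t^+$ is not the restriction of the monomial isomorphism in (3). By \eqref{limit}, that isomorphism records its leading terms. Example \ref{A1} shows the difference.
\end{remark}

\section{Application: non-uniqueness of the quantization}\label{unique}

Paganelli asks in \cite[\S7.2]{P} whether $\Gamma_e$ and $\Gamma_c$ have only one compatible quantization matrix, up to rescaling. Without further conditions the answer is no. By Proposition \ref{extension}, for either quiver the solutions of $B^T\Lambda=-2\Id$ correspond bijectively to the forms on $L(S)\simeq\ZZ^{2n}$. They thus depend on $n(2n-1)$ free integer parameters, and no two of them are proportional. In type $A_1$ the parameter is $\Lambda(e_0,e_2)$.

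Section \ref{cluster} used only the compatibility of $\Lambda_e$. Each of these quantizations of $\A_e$ therefore embeds in the quantization of $\A_{w_0}$ with the same parameters. Likewise, once both are normalized by \eqref{compatible}, deciding whether the matrices of \cite{P} and \cite{Q} coincide amounts to comparing two $2n\times2n$ blocks. We do not carry out that comparison here.

\end{document}
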